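\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\De{\Delta}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Self-similar lattices via conjugations close to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A homomorphism $\varphi:\La\to\Ga$ from a finite index subgroup $\La$
of a group $\Ga$ is called a {\em virtual endomorphism} of $\Ga$. A
subgroup $N\subset\La$ is {\em invariant} if $\varphi(N)\subset N$, and
$\varphi$ is {\em simple} if no nontrivial invariant subgroup is normal
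in $\Ga$. This note is about the following problem.

\begin{question}
Which lattices have a simple virtual endomorphism?
\end{question}

Throughout, $G$ is a semisimple algebraic Lie group, real or complex.
In particular, $G$ is linear and has finitely many components. It may
have a center and compact factors. We give a short proof of the answer
found by M.~Kapovich \cite{Kapovich}:

\begin{thm}\label{main}
For an irreducible lattice $\Ga<G$, the following two conditions are
equivalent:

a. Some finite index subgroup of $\Ga$ is isomorphic to an arithmetic
lattice in $G$.

b. $\Ga$ has a simple virtual endomorphism.
\end{thm}

The dictionary between virtual endomorphisms and actions on rooted
trees \cite[Chapter 2]{Nekrashevych} translates this into

\begin{cor}
An irreducible lattice $\Ga<G$ satisfies (a) if and only if it has a
faithful self-similar action, transitive on the first level, on a
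regular rooted tree of finite valency.
\end{cor}

Most of the work in \cite{Kapovich} (we refer to the arXiv version)
goes into (a)$\Rightarrow$(b). There $\varphi$ is conjugation by a
rational element $\al$ which is hyperbolic on a Bruhat--Tits building.
Its simplicity is deduced from the Margulis normal subgroup theorem in
higher rank, and from the thick--thin decomposition and a compactness
argument in rank one. Buildings are also used by Weiss Behar and
Zalaznik \cite{WZ} for the analogous result on compact $p$-adic groups.

We instead take $\al$ close to the identity in the {\em real} topology.
If $x$ lies in an invariant subgroup, then the iterated differences of
the sequence $\al^kx\al^{-k}$ are integer matrices which tend to zero,
and this forces $x$ to commute with $\al$. The Borel density theorem
then finishes the proof, in all ranks at once.

\medskip
Let us fix the notation. We assume that $G$ is noncompact, since
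otherwise $\Ga$ is finite and its trivial subgroup verifies both (a)
and (b). Let $L$ be the quotient of the identity component $G^\circ$ by
its largest compact normal subgroup. It is a direct product of
noncompact simple groups with trivial center. We identify $L$ with the
group of its inner automorphisms, which has finite index in $\Aut(L)$,
and write $\pi:G\to\Aut(L)$ for the action by conjugation. By Selberg's
lemma, every lattice $\Ga<G$ has a torsion-free normal subgroup
$\Ga_0\subset G^\circ$ of finite index. The map $\pi$ embeds $\Ga_0$ as
a lattice in $L$. As usual, $\Ga$ is irreducible, or arithmetic, when
$\pi(\Ga_0)$ is.

As in \cite{Kapovich}, the implication (b)$\Rightarrow$(a) depends on
the commensurator criterion and on strong rigidity. Neither is used for
(a)$\Rightarrow$(b).

\begin{thm}\label{classical}
Let $\De$ be an irreducible lattice in $L$.

1. (Margulis) If $\De$ is not arithmetic, then it has finite index in
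its commensurator in $L$, and hence in its commensurator in $\Aut(L)$.

2. (Mostow, Prasad, Margulis) If $L\not\cong PSL(2,\R)$, then every
injective homomorphism $\De\to L$ with discrete image extends to an
automorphism of $L$.
\end{thm}

For Part 1, see \cite[Chapter IX]{Margulis} or \cite[\S 6.2]{Zimmer}.
Part 2 is usually stated with the hypothesis that the image is a
lattice \cite[Theorem 15.1.2]{Morris}; by \cite{Prasad}, this
hypothesis holds automatically.

Both implications use a standard consequence of Borel density.

\begin{lem}\label{centralizer}
Let $N$ be a normal subgroup of a lattice $\De<L$.

1. The centralizer $Z_L(N)$ is a product of simple factors of $L$.

2. If $\De$ is irreducible and $N\ne1$, then $N\cap N'\ne 1$ for every
nontrivial normal subgroup $N'$ of $\De$.
\end{lem}
\proof 1. The Borel density theorem \cite[\S 4.5]{Morris} says that, in
a finite-dimensional real representation of $L$, every $\De$-invariant
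subspace is $L$-invariant. View $L$ as a matrix group through its
adjoint representation. The linear span of $N$ is invariant under
conjugation by $\De$, hence by $L$. The centralizer of this span in
$L$, which is $Z_L(N)$, is therefore a closed normal subgroup of $L$,
that is, a product of simple factors.

2. Since $L$ has trivial center, $Z_L(N)\ne L$. An irreducible lattice
meets a proper product of simple factors trivially
\cite[Corollary 5.21]{Raghunathan}. So $N'$ does not centralize $N$,
and $1\ne[N,N']\subset N\cap N'$. \qed

\medskip
We treat arithmetic lattices first. Let $\ul{H}\subset GL(n)$ be a
connected semisimple algebraic group over $\Q$, and put
$$
H=\ul{H}(\R)^\circ,\qquad H_\Q=H\cap GL(n,\Q),\qquad
H_\Z=H\cap GL(n,\Z).
$$
By definition, a lattice in $L$ is {\em arithmetic} if it is
commensurable with $\rho(H_\Z)$ for some such $\ul{H}$ and some
continuous epimorphism $\rho:H\to L$ with compact kernel.

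We need two familiar facts. First, $H_\Q$ is dense in $H$ (real
approximation, \cite[Theorem 7.7]{PR}). Second, every $\al\in H_\Q$
commensurates $H_\Z$. Indeed, if $m\al$ and $m\al^{-1}$ are integer
matrices, with $m$ a positive integer, then $\al^{\pm1}$ conjugate the
congruence subgroup of level $m^2$ into $H_\Z$.

The next lemma is the main point of the proof.

\begin{lem}\label{differences}
Suppose that $\al\in GL(n,\R)$ is diagonalizable over $\C$ and that
$|\lambda/\mu-1|<1$ for all eigenvalues $\lambda,\mu$ of $\al$. If
$\al^kx\al^{-k}$ is an integer matrix for every $k\ge0$, then $x$
commutes with $\al$.
\end{lem}
\proof The linear operator $D(y)=\al y\al^{-1}-y$ on complex $n\times n$
matrices is diagonalizable, with eigenvalues $\lambda/\mu-1$. Hence
$D^k(x)\to0$ as $k\to\infty$. But
$$
D^k(x)=\sum_{j=0}^k(-1)^{k-j}\binom{k}{j}\,\al^jx\al^{-j}
$$
is an integer matrix, so $D^k(x)=0$ for large $k$. As $D$ is
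diagonalizable, $D(x)=0$. \qed

\begin{thm}\label{arithmetic}
If a finite index subgroup of a group $\Ga$ is isomorphic to an
arithmetic lattice in $G$, then $\Ga$ has a simple virtual
endomorphism.
\end{thm}
\proof Let $\rho:H\to L$ be as in the definition of that arithmetic
lattice. Having compact kernel, $\rho$ is injective on torsion-free
subgroups of $H_\Z$. So we may identify a finite index subgroup of
$\Ga$ with a torsion-free finite index subgroup $\De<H_\Z$, which
$\rho$ embeds as a lattice in $L$.

Choose $\al\in H_\Q$ such that

(i) $|\lambda/\mu-1|<1$ for all eigenvalues $\lambda,\mu$ of $\al$;

(ii) $\al$ is diagonalizable over $\C$;

(iii) $\rho(\al)$ projects nontrivially to every simple factor of $L$.

\noindent
To see that this is possible, note that (i) holds in a neighborhood of
$1$, that (ii) holds on the open dense set of regular semisimple
elements of $H$ \cite[\S 12]{Borel}, and that (iii) fails only on
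finitely many closed subgroups of smaller dimension. Thus all three
hold on a nonempty open subset of $H$, and this subset meets $H_\Q$.

Define a virtual endomorphism of $\Ga$ by
$$
\La=\De\cap\al^{-1}\De\al,\qquad \varphi(x)=\al x\al^{-1}.
$$
Let $N\subset\La$ be invariant and normal in $\Ga$. For $x\in N$ and
$k\ge0$, the matrix $\al^kx\al^{-k}$ lies in $N$, so it has integer
entries. By Lemma \ref{differences}, $\al$ centralizes $N$. By Lemma
\ref{centralizer}(1), the centralizer of $\rho(N)$ in $L$ is a product
of simple factors. It contains $\rho(\al)$, so by (iii) it is all of
$L$. Therefore $\rho(N)=1$, and $N=1$. \qed

\medskip
We turn to the converse. The division into two cases below, and the
argument in the second case, are those of \cite{Kapovich}. In the first
case, Lemma \ref{centralizer}(2) replaces an argument with products of
free groups and negative curvature, so no reduction to rank one is
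needed.

\begin{prop}\label{nonarithmetic}
Suppose that $L\not\cong PSL(2,\R)$ and that $\Ga<G$ is an irreducible
non-arithmetic lattice. Then no virtual endomorphism
$\varphi:\La\to\Ga$ is simple.
\end{prop}
\proof Choose a finite index normal subgroup $\La_0$ of $\Ga$ inside
$\Ga_0\cap\varphi^{-1}(\Ga_0)$. It is isomorphic to $\pi(\La_0)$, an
irreducible non-arithmetic lattice in $L$. Put
$K=\La_0\cap\ker\varphi$.

\medskip
1. Assume that $K\ne1$. Being normal in $\La_0$, the group $K$ has
finitely many conjugates in $\Ga$, and all of them are normal in
$\La_0$. By Lemma \ref{centralizer}(2) and induction, their
intersection $N$ is nontrivial. It is normal in $\Ga$, and it is
invariant because $\varphi(N)=1$.

\medskip
2. Assume that $K=1$. Then $\pi(x)\mapsto\pi(\varphi(x))$ embeds
$\pi(\La_0)$ in the discrete group $\pi(\Ga_0)$. Theorem
\ref{classical}(2) gives $\al\in\Aut(L)$ with
$$
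\pi(\varphi(x))=\al\,\pi(x)\,\al^{-1},\qquad x\in\La_0.
$$
The group $\al\pi(\La_0)\al^{-1}$ is a lattice, so it has finite index
in $\pi(\Ga_0)$. Hence the commensurator $C$ of $\pi(\La_0)$ in
$\Aut(L)$ contains $\al$, as well as $\pi(\Ga)$. By Theorem
\ref{classical}(1), $\pi(\La_0)$ has finite index in $C$. So $\La_0$ has
a finite index subgroup $N$, necessarily infinite, with $\pi(N)$ normal
in $C$. The groups $\varphi(N)$ and $\ga N\ga^{-1}$, for $\ga\in\Ga$,
lie in $\Ga_0$ and have image $\pi(N)$. As $\pi$ is injective on
$\Ga_0$, they all equal $N$. Thus $N$ is invariant and normal in $\Ga$.
\qed

\medskip
There remains the case $L\cong PSL(2,\R)$, in which every lattice
$\Ga<G$ satisfies (a). Indeed, $\Ga_0$ is then a nonabelian free group
of finite rank or the fundamental group of a closed orientable surface
of genus at least $2$. So it embeds with finite index in the free group
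of rank $2$ or in the surface group of genus $2$, according as $\Ga$ is
non-uniform or uniform. It follows that any two lattices in $G$ of the
same kind have isomorphic finite index subgroups. Now $L$ has
arithmetic lattices of both kinds: the modular group, and the groups
derived from indefinite quaternion division algebras over $\Q$. Their
preimages in the noncompact simple factor of $G^\circ$ are arithmetic
lattices in $G$, as are all finite index subgroups of these preimages.
This gives (a).

\medskip
Theorem \ref{arithmetic} shows that (a) implies (b). If (a) fails, then
$\Ga$ is not arithmetic and $L\not\cong PSL(2,\R)$, so (b) fails by
Proposition \ref{nonarithmetic}. Theorem \ref{main} is proved. \qed

\medskip
We close with two comments on the construction.

1. Theorem \ref{arithmetic} does not assume irreducibility: it applies
to every arithmetic lattice in $G$.

\medskip
2. Our virtual endomorphisms are of the kind considered in
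\cite{Kapovich}. By (ii) and (iii), $\al$ has eigenvalues
$\lambda\ne\mu$. By (i), all Galois conjugates of the nonzero number
$\lambda/\mu-1$ have modulus less than $1$, so $\lambda/\mu$ is not an
algebraic integer. The powers of $\al$ are therefore unbounded in
$\ul{H}(\Q_p)$ for some prime $p$. What the choice near the identity
provides is a direct proof of simplicity. On the other hand, it gives
no bound on the denominators of $\al$, and so none on the valency of
the tree.

\begin{question}
For a given arithmetic lattice $\Ga$, what is the least index
$[\Ga:\La]$ of the domain of a simple virtual endomorphism?
\end{question}

\medskip
{\bf Acknowledgements.} Theorem \ref{main}, the idea of conjugating by
a rational element, and the plan of the proof of (b)$\Rightarrow$(a),
including the separate treatment of $PSL(2,\R)$, are due to Kapovich
\cite{Kapovich}. Lemma \ref{differences} is an additive version of the
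classical shrinking of iterated commutators near the identity, as in
the Zassenhaus lemma \cite[Chapter VIII]{Raghunathan}. Showing that the
high differences of an integer sequence are small, and hence zero, is a
device familiar from P\'olya's theorem on integer-valued entire
functions \cite{Polya}.

\end{document}
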